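# A short proof of Fioravanti's theorems on automorphisms and splittings of special groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fioravanti proved that a compact special group has infinite outer automorphism group exactly when it has an infinite-order generalised Dehn twist of one of three explicit types. He also proved that two of these types suffice for coarse-median preserving automorphisms. We give a short proof of both statements. Apart from classical facts about trees, surfaces, cube complexes and right-angled Artin groups, it uses only Guirardel's structure theorem for actions on $\mathbb R$-trees.

## 1. Introduction

### The theorem

Let $A_\Gamma$ be a right-angled Artin group and $X$ the universal cover of its Salvetti complex, with edge-path metric $d$ and median $m$. Throughout, $G\le A_\Gamma$ is a *special group*: it acts cocompactly on a convex subcomplex $Y\subseteq X$. We write $Z(F)$ for the centraliser in $G$ of a subset $F\subseteq G$, and call such subgroups *centralisers*.

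Fix a vertex $o\in Y$. Let $\mu(g_1,g_2,g_3)\in G$ move $o$ as close as possible to $m(g_1o,g_2o,g_3o)$. An automorphism is *coarse-median preserving* if it commutes with $\mu$ up to bounded error. Such automorphisms define a subgroup $\mathrm{Out}_{\rm cmp}(G)\le \mathrm{Out}(G)$.

A subgroup is *quasi-convex* if geodesics between points of an orbit stay boundedly close to that orbit. This does not depend on the orbit, and it is equivalent to convex-cocompactness [11]. Coarse-median preserving automorphisms preserve quasi-convexity.

A *splitting* of $G$ is an action on a simplicial tree $S$ with one orbit of edges, no inversions and no global fixed point. Choose an edge with stabiliser $C$, and let $A,B$ be the stabilisers of its endpoints. Then $G=A*_CB$, or $G=A*_C$ with a stable letter $t$ such that $B=tAt^{-1}$. Each $z\in A\cap Z(C)$ defines an automorphism $\tau_z$ that is the identity on $A$:

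* For an amalgam, $\tau_z$ conjugates $B$ by $z$. It is a *partial conjugation*.
* For an HNN extension, $\tau_z(t)=zt$. It is a *twist* if $z\in C$. It is a *fold* if $C$ is quasi-convex and $\{\mu(1,z^k,c):k\in\mathbb Z,\ c\in C\}$ is finite.

**Main Theorem** (Fioravanti [3, Theorems A and B]). *Consider the following types of automorphism of $G$:*

1. *a partial conjugation or fold for a splitting over the centraliser of a finite set;*
2. *the twist $\tau_g$ for an HNN splitting over $Z(g)$, where $\langle g\rangle$ is convex-cocompact;*
3. *a twist for an HNN splitting over the kernel of a nontrivial homomorphism $Z(x)\to\mathbb Z$, where $x\in G$ and the stable letter lies in $Z(x)$.*

*Then:*

**(A)** *$\mathrm{Out}_{\rm cmp}(G)$ is infinite if and only if it contains an infinite-order element of type 1 or 2.*

**(B)** *$\mathrm{Out}(G)$ is infinite if and only if it contains an infinite-order element of type 1, 2 or 3.*

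### Earlier work

For hyperbolic groups, results of this kind are due to Paulin, Rips–Sela, Bestvina–Feighn and Levitt [15, 16, 2, 14]. For relatively hyperbolic groups see [7, 10], and for right-angled Artin groups see [13, 17].

The only proof of the Main Theorem known to me is the original one, which occupies Sections 3–7 of [3]. Fioravanti has since proved much more, including finite generation of $\mathrm{Out}(G)$ [5, 6]. Those papers take the analysis of limit trees in [3] as an input.

### What is new

The theorem is Fioravanti's; the contribution here is a simpler proof. We keep his strategy. We degenerate the trees dual to hyperplanes, show that arc stabilisers in the limit are centralisers or kernels of actions on lines, and apply Rips theory. There are three simplifications.

* **Arc stabilisers.** We apply one pigeonhole argument at the two ends of an arc (Lemmas 3 and 9). This replaces the decompositions of geodesics, the semi-parabolic subgroups and the tame actions of [3, §§3–5].
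* **From splittings to twists.** We identify algebraically the one way in which a splitting over an arc stabiliser can fail to give a twist, and treat it by ping-pong (Propositions 7 and 11). It then does not matter how the splitting was found, so one application of Guirardel's theorem suffices. We need no geometric approximations, no analysis of exotic components and no shortening argument.
* **Coarse medians.** We check directly, one tree at a time, that our twists preserve the coarse median (Proposition 5). This avoids the cubical cores and panel collapse of [3, §7], where a more general statement is proved.

No result of [3–6] is assumed. Lemmas 1–3 and 6 are versions of observations in [3, 4], and we prove them here. The descending chain in Proposition 5 is suggested by [3, §7].

## 2. Preliminaries

Let $r$ be the number of vertices of $\Gamma$, and $q$ the number of $G$-orbits of vertices of $Y$.

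A *parabolic* subgroup is one of the form $P=xA_\Delta x^{-1}$ with $\Delta\subseteq\Gamma$. Put $P^\perp=xA_{\operatorname{lk}\Delta}x^{-1}$, where $\operatorname{lk}\Delta$ is the set of vertices adjacent to all of $\Delta$. Two subsets are *orthogonal*, written $H\perp K$, if $H\subseteq P$ and $K\subseteq P^\perp$ for some parabolic $P$. Orthogonal subsets commute and share no nontrivial element.

The *support* of $g$ is the set of generators occurring in a cyclically reduced conjugate of $g$. An element $g\neq1$ is *irreducible* if its support is not a nontrivial join. We use three standard facts.

**(R1)** [1, §3] Intersections of parabolic subgroups are parabolic, and a chain of parabolic subgroups has at most $r+1$ terms. The normaliser of $P$ in $A_\Gamma$ is $P\times P^\perp$.

**(R2)** [17] Every $g\in A_\Gamma$ is uniquely a product of pairwise orthogonal irreducible elements, its *components*. An element commutes with $g$ if and only if it commutes with each component. An irreducible, cyclically reduced $u$ has centraliser $\langle u_0\rangle\times A_{\operatorname{lk}(\operatorname{supp}u)}$, where $\langle u_0\rangle$ is the unique maximal cyclic subgroup containing $u$.

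It follows that centralisers are closed under taking roots, and that two commuting irreducible elements are orthogonal or generate a cyclic group. In an abelian subgroup, all components of all elements are therefore powers of at most $r$ fixed commuting elements. So abelian subgroups are finitely generated, and their elements have only finitely many different centralisers.

**(R3)** $A_\Gamma$ is torsion-free and linear [12]. By linearity, chains of centralisers in $A_\Gamma$ or in $G$ have bounded length. Hence every set has a finite subset with the same centraliser, and no centraliser is properly contained in a conjugate of itself.

**Lemma 1.**

*(a) For $g\ne1$, the group $\langle g\rangle$ is quasi-convex if and only if $g$ is irreducible.*

*(b) If $u$ is a component of $g\in G$, then $u^k\in G$ for some $1\le k\le q$.*

*(c) Centralisers are quasi-convex and finitely generated.*

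*Proof.* (a) Assume that $g$ is cyclically reduced. If $u\neq g$ is a component, then $u^k$ lies on a geodesic from $1$ to $g^k$, and its distance from $\langle g\rangle$ is unbounded.

Now let $g$ be irreducible, and let $p$ lie on a geodesic from $1$ to $g^k$, with $k>0$. For $v\in\operatorname{supp}g$, let $n_v$ be the number of letters $v^{\pm1}$ in $p$ divided by their number in $g$. Geodesic words for $g^k$ differ only by commutations, so $|n_v-n_w|\le1$ when $v,w$ do not commute. By irreducibility all the $n_v$ are within $r$ of each other. So $p$ is boundedly close to a power of $g$.

(b) Projection to $Y$ is $G$-equivariant and $1$-Lipschitz, so some vertex $y\in Y$ minimises $d(y,gy)$ among the vertices of $X$. Then $y^{-1}gy$ is cyclically reduced. Hence $u^iy$ lies on a geodesic from $y$ to $g^iy$, and so lies in $Y$. Two of $y,uy,\dots,u^qy$ are in the same $G$-orbit, and $A_\Gamma$ acts freely.

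(c) By (a) and (R2), the centraliser in $A_\Gamma$ of an irreducible element is quasi-convex. A centraliser in $G$ is the intersection of $G$ with finitely many such groups. Finite intersections of quasi-convex subgroups are quasi-convex and finitely generated [18]. ∎

For $v\in\Gamma$, let $T_v$ be the tree dual to the hyperplanes of $X$ labelled $v$, and let $Y_v\subseteq T_v$ be the image of $Y$. Geodesics of $X$ project to geodesics of $T_v$, and $d$ is the sum of the distances in these trees. An element is loxodromic in $T_v$ exactly when its support contains $v$. The edge of $T_v$ dual to $[x,xv]$ has stabiliser $xA_{\operatorname{lk}v}x^{-1}$. Thus an elliptic element fixes this edge exactly when it commutes with $xvx^{-1}$.

In any tree, $\ell(g)$ is the translation length of $g$, and $\operatorname{Min}(g)$ is its axis or fixed set. We write $G_U$ for the setwise stabiliser of a subtree $U$, and $G(U)$ for its pointwise stabiliser. Arcs are non-degenerate, and their stabilisers are taken pointwise.

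**Lemma 2.** *Let $L\subseteq T_v$ be the axis of an element of $G$. Let $\operatorname{per}(L)$ be the least positive translation length in $G_L$.*

*(a) The stabiliser of $L$ in $A_\Gamma$ acts on $L$ by translations. It equals the centraliser in $A_\Gamma$ of any irreducible element with axis $L$. There is such an element $x\in G$ with $\ell(x)\le q\operatorname{per}(L)$.*

*(b) If two such axes $L,L'$ share an arc of length $(r+6)\max\{\operatorname{per}(L),\operatorname{per}(L')\}$, then $L=L'$.*

*Proof.* (a) The pointwise stabiliser $P$ of $L$ in $A_\Gamma$ is parabolic. The setwise stabiliser contains and normalises $P$, so it equals $P\times D$ with $D\le P^\perp$. The group $D$ is torsion-free and acts faithfully on a simplicial line, so it is cyclic and acts by translations.

An irreducible element with axis $L$ lies in $D$, so it is central in $P\times D$. Conversely, its centraliser preserves $L$. If $g\in G_L$ realises $\operatorname{per}(L)$, its components preserve $L$ and exactly one of them is loxodromic. Apply Lemma 1(b) to that component.

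(b) Let $g,h$ realise $\operatorname{per}(L),\operatorname{per}(L')$, and let $M$ be the larger of these numbers. For a vertex $p\in L'$, let $P_k$ be the stabiliser in $A_\Gamma$ of $[p,h^kp]$. These groups are parabolic and $P_{k+1}=P_k\cap hP_kh^{-1}$. By (R1), $P_k=P_{k+1}$ for some $k\le r+1$, and then $P_k=hP_kh^{-1}$. So $P_k$ fixes $L'$. Hence any element fixing an arc of $L'$ of length $(r+2)M$ fixes $L'$.

The commutator $[g,h]$ fixes the shared arc, except possibly for length $2M$ at each end. It therefore fixes $L'$, and $ghg^{-1}=[g,h]h$ has axis $L'$. Thus $gL'=L'$, which gives $L=L'$. ∎

Put $\kappa=2q+1$.

**Lemma 3.** *Suppose that $H\le G$ fixes an arc $I\subseteq Y_v$ made of $\kappa$ edges. Then some loxodromic $g\in G$ with $g\perp H$ translates an edge of $I$ along its axis to another edge of $I$.*

*Proof.* Let $\mathfrak h,\mathfrak h'$ be the hyperplanes corresponding to the end edges of $I$. Take a shortest edge path $\gamma\subseteq Y$ crossing both. Since $Y$ is convex, $\gamma$ is a geodesic whose other hyperplanes are exactly those separating $\mathfrak h$ from $\mathfrak h'$. Those with a given label are linearly ordered, so $H$ preserves each of them.

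Let $\gamma$ start at $x$ and read $v_1^{\pm1}v_2^{\pm1}\cdots$, and put $\Delta=\{v_1,v_2,\dots\}$. The first hyperplane gives $x^{-1}Hx\le A_{\operatorname{lk}v_1}$. So $x^{-1}Hx$ commutes with $v_1$, and the second hyperplane gives $x^{-1}Hx\le A_{\operatorname{lk}v_2}$. Continuing, we obtain $H\le xA_{\operatorname{lk}\Delta}x^{-1}$.

There are at most $2q$ orbits of oriented $v$-edges in $Y$. Hence some $g\in G$ takes one $v$-edge of $\gamma$ to another, respecting the direction of $\gamma$. It acts on $T_v$ as required. It also takes one point of $xA_\Delta$ to another, so $g\in xA_\Delta x^{-1}$. ∎

## 3. Twists

In this section $S$ is a splitting of $G$, with $A,B,C$ as in the introduction.

**Lemma 4.** *Let $1\neq z\in A\cap Z(C)$. Then $\tau_z$ has infinite order in $\mathrm{Out}(G)$ in each of these cases:*

*(a) the splitting is an HNN extension;*

*(b) $z$ is irreducible and centralises neither $A$ nor $B$.*

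*Proof.* Suppose that $\tau_z^k$ is conjugation by $a$, with $k\geq1$. Then $a$ centralises $A$, and $b=a^{-1}z^k$ centralises $B$. As $z\in A$, the elements $a,b,z$ commute.

(a) From $ata^{-1}=z^kt$ we see that $ta^{-1}t^{-1}=b$ commutes with $a$. So $t$ preserves the axis of $a$ in every $T_v$ where $a$ is loxodromic. By Lemma 2(a), $t$ commutes with every component of $a$. Hence $z^k=1$, a contradiction.

(b) Both $a$ and $b$ preserve the axis of $z$ in some $T_v$, and one of them translates it nontrivially. So $A$ or $B$ preserves this axis, and centralises $z$ by Lemma 2(a). This is a contradiction. ∎

Call $\tau_z$ **basic** if the following hold:

* it has infinite order in $\mathrm{Out}(G)$;
* $C$ is a centraliser and $z$ is irreducible;
* either $z\perp C$ or $C=Z(z)$.

If $z\perp C$, then $m(x,z^kx,cx)=x$ for a suitable vertex $x$ and all $k\in\mathbb Z$, $c\in C$. In the HNN case $\tau_z$ is then a fold. Thus, by (R3) and Lemma 1, basic automorphisms have type 1 or 2. Lemma 4 also gives:

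$(\ast)$ *If $G$ splits over $Z(x)$ with $x\in G$ irreducible, then $\tau_x$ is basic.*

**Proposition 5.** *Basic automorphisms are coarse-median preserving.*

*Proof.* Write $\tau=\tau_z$. Let $(x|y)_p=d(p,m(p,x,y))$, the number of hyperplanes separating $p$ from both $x$ and $y$. It suffices to bound $(\tau(g)o\,|\,\tau(g')o)_o$ in terms of $R$ whenever $(go|g'o)_o\le R$.

Indeed, for $y=\mu(g_1,g_2,g_3)$ the three products $(g_io|g_jo)_{yo}$ are uniformly bounded. Then so are the products $(\tau(g_i)o|\tau(g_j)o)_{\tau(y)o}$. Their sum bounds the distance from $\tau(y)o$ to the median of the points $\tau(g_i)o$.

*A formula for $\tau$.* Let $e$ be the base edge of $S$, oriented away from the vertex $s_0$ with stabiliser $A$. For $f=ge$ put $z_f=gzg^{-1}$ and $z_{\bar f}=z_f^{-1}$. For a vertex $s$, let $w(s)$ be the product of the $z_f$ along the path from $s_0$ to $s$. The map $g\mapsto w(gs_0)g$ is a homomorphism that agrees with $\tau$ on generators, so it equals $\tau$.

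The map $\Phi(s)=w(s)s$ satisfies $\Phi(gs)=\tau(g)\Phi(s)$. It preserves orbits, and $\tau(G_s)=G_{\Phi(s)}$, so it is injective. Since $z_f$ fixes an endpoint of $f$, the map $\Phi$ sends an edge $f$ starting at $s$ to $w(s)f$ or to $w(s)z_ff$. Hence $\Phi$ preserves geodesics.

*Walls.* Choose an equivariant map from the $1$-skeleton of $Y$ to $S$, sending $o$ to $s_0$, vertices to vertices and edges to edge paths. Let $W_f$ be the set of endpoints of the edges whose image crosses $f$. An edge path in $Y$ meets $W_f$ whenever $f$ separates the images of its ends. Each ball meets only finitely many $W_f$. The set $W_e$ is a finite union of $C$-orbits, so the $W_f$ are uniformly quasi-convex.

Suppose $(go|g'o)_o\le R$, and let $s$ be the median of $s_0,gs_0,g's_0$. If $f\subseteq[s_0,s]$, then geodesics from $o$ to $go$ and to $g'o$ meet $W_f$, say at $p$ and $p'$. The point $m(o,p,p')$ is within $R$ of $o$ and boundedly close to $W_f$. This leaves finitely many possibilities for $f$, and hence for $w(s)$. It therefore suffices to bound $(ho|h'o)_o$, where
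$$h=w(s)^{-1}\tau(g),\qquad h'=w(s)^{-1}\tau(g').$$

*Reduction to one tree.* Project to $T_v$, keeping the same names for points. Among the edges separating $o$ from $[ho,h'o]$, at most $R$ lie in both $[o,go]$ and $[o,g'o]$. By symmetry, it suffices to bound the size of the set $J$ of edges separating $[o,go]$ from $[ho,h'o]$.

Let $f_1,\dots,f_k$ be the path from $s$ to $gs_0$. Put $z_j=z_{f_j}$ and $w_j=z_1\cdots z_j$, so that $h=w_kg$. If $k=0$, then $J$ is empty.

The edge $f_j$ separates $gs_0$ from both $s_0$ and $g's_0$. Applying $w(s)^{-1}\Phi$, we see that $w_{j-1}f_j$ or $w_{j-1}z_jf_j$ separates $hs_0$ from $h's_0$. So the image in $T_v$ of $W_{f_j}\cup z_jW_{f_j}$ contains points $p_j,p_j'$ with
$$p_j\in[o,go],\qquad w_{j-1}p_j'\in[ho,h'o].$$
Every edge of $J$ separates $p_j$ from $w_{j-1}p'_j$. Since $C$ preserves $\operatorname{Min}(z)$, the points $p_j,p_j'$ lie within a uniform distance $D$ of $\operatorname{Min}(z_j)$.

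*Case 1: $z$ is elliptic in $T_v$.* Let $E_j$ be the set of edges fixed by all of $z_1,\dots,z_j$, with $E_0$ the set of all edges. The set $E_j$ is determined by the centraliser of $\{z_1,\dots,z_j\}$ in $A_\Gamma$. By (R3), $E_j\ne E_{j-1}$ for only boundedly many $j$.

An edge of $J\cap E_{j-1}$ separates $p_j$ from $p_j'$, so all but $2D$ such edges lie in $E_j$. Finally, $J\cap E_k$ is empty, because edges of $J$ separate $go$ from $w_kgo$. Hence $|J|$ is bounded.

*Case 2: $z$ is loxodromic and $z\perp C$.* Then $C$ fixes the axis of $z$, so $W_e$ has bounded image in $T_v$. Hence $|J|\le d(p_1,p_1')$ is bounded.

*Case 3: $z$ is loxodromic and $C=Z(z)$.* Let $L_j$ be the axis of $z_j$. All but $2D$ edges of $J$ lie on $L_1$. If $k=1$, they lie between the projections of $go$ and $z_1go$ to $L_1$, so there are at most $\ell(z)$ of them.

If $k\ge2$, they lie between the projections of $p_2$ and $z_1p_2'$. Now $L_2\ne L_1$, because an element taking $f_1$ to $f_2$ as unoriented edges is not in $G_{f_1}=Z(z_1)=G_{L_1}$. By Lemma 2(b), these projections are at most $(r+7)\ell(z)+2D$ apart. ∎

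We next determine when a splitting over a centraliser fails to give a basic automorphism. Failure can occur, as the free splitting of $\mathbb Z^2*\mathbb Z^2$ shows.

**Lemma 6.** *If $g\in G$ normalises a subgroup $C\le G$, then each component of $g$ is orthogonal to $C$ or commutes with $Z(C)$.*

*Proof.* Let $P$ be the smallest parabolic subgroup containing $C$. By (R1), $g=g_1g_2$ with $g_1\in P$ and $g_2\in P^\perp$. Then $g_1$ normalises $C$, and the components of $g$ are those of $g_1$ and $g_2$. By (R2), it suffices to show that $g_1$ commutes with each component $u$ of each element of $Z(C)$.

The group $C$ preserves the axis $L$ of $u$ in some $T_v$. If $C$ fixes $L$ pointwise, then so does $P$. Otherwise $L$ is the unique $C$-invariant line. In both cases $g_1L=L$, and Lemma 2(a) applies. ∎

**Proposition 7.** *Suppose that $G$ has no basic automorphism, and splits over a centraliser $C$ with $Z(C)$ non-abelian. Then the splitting is an amalgam $A*_CB$, and:*

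*(a) if an irreducible $z\in G$ with $z\perp C$ fixes a vertex $s\in S$, then $z$ is central in $G_s$;*

*(b) neither the centre of $A$ nor the centre of $B$ is contained in $C$.*

*Proof.* Let $S^C$ be the subtree fixed by $C$. By (R3), all its edges have stabiliser exactly $C$. So $N=N_G(C)$ permutes them transitively, and an element outside $C$ fixes at most one vertex of $S^C$.

Let $z,s$ be as in (a), so that $z\notin C$. Since $z$ commutes with $C$, it fixes the projection $s'$ of $s$ to $S^C$. Form $\tau_z$ using an edge of $S^C$ at $s'$. It is not basic, so by Lemma 4 the splitting is an amalgam and $z$ centralises the stabiliser of an endpoint of this edge.

A vertex group of an amalgam fixes only one vertex, so $z$ fixes that endpoint, which must be $s'$. Thus $z$ is central in $G_{s'}$. It then fixes no edge at $s'$, so $s=s'$. This proves (a), and shows that the splitting is an amalgam as soon as one such $z$ exists.

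The group $N/C$ is not cyclic, since $Z(C)$ is non-abelian and $Z(C)\cap C$ is central in it. Hence its edge-transitive action on $S^C$ is not free. Take any $g\in N\setminus C$ fixing a vertex $s\in S^C$.

As $C=Z(Z(C))$, Lemma 6 gives a component of $g$ orthogonal to $C$. Let $z\in G$ be a nontrivial power of this component. It commutes with $\langle C,g\rangle$, whose only fixed vertex is $s$, so it fixes $s$. Therefore the splitting is an amalgam, and $z$ is a central element of $G_s$ outside $C$.

This proves (b) unless $N\cap A$ or $N\cap B$ equals $C$. Suppose, say, that $N\cap B=C$. Then $N=(N\cap A)*_C(N\cap B)\le A$. By Lemma 6, Lemma 1(b) and part (a), every component of every element of $Z(C)$ commutes with $Z(C)$. So $Z(C)$ is abelian, a contradiction. ∎

## 4. The limit tree

Let $\varphi_n\in\mathrm{Aut}(G)$ be pairwise distinct in $\mathrm{Out}(G)$. Fix a non-principal ultrafilter $\omega$. Limits are taken along $\omega$, and "a.s." means for $\omega$-almost every $n$.

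We recall the Bestvina–Paulin construction [15]. For a finite generating set $\Omega$ of $G$, let
$$\lambda_n=\min_{y\in Y^{(0)}}\max_{g\in\Omega}d(y,\varphi_n(g)y),$$
and let $o_n$ attain the minimum. Properness and cocompactness give $\lambda_n\to\infty$. For each $v$, let $G$ act on $Y_v$ through $\varphi_n$, rescale by $1/\lambda_n$, and take the ultralimit based at the images of $o_n$.

For some $v$, the resulting $\mathbb R$-tree has no global fixed point. Otherwise $G$ would have bounded orbits in the corresponding ultralimit of $Y$. Using the bi-Lipschitz equivalent CAT(0) metric, it would then fix a point there, contrary to the definition of $\lambda_n$.

Fix such a $v$. Let $T_n$ be the unscaled tree $Y_v$ with the action through $\varphi_n$, and let $\ell_n$ be translation length in $T_n$. Let $T_\omega$ be the limit tree and $T\subseteq T_\omega$ its minimal subtree. The formula $d(p,gp)=\ell(g)+2d(p,\operatorname{Min}(g))$ shows that $\operatorname{Min}(g,T_n)$ converges to $\operatorname{Min}(g,T_\omega)$, and that $\ell_n(g)/\lambda_n$ converges to the translation length of $g$ in $T_\omega$.

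Call $g$ *$n$-irreducible* if $\varphi_n(g)$ is irreducible, and write $g\perp_nH$ if $\varphi_n(g)\perp\varphi_n(H)$. Lemmas 2 and 3 hold in $T_n$ with these notions. So does Proposition 7(a), since $\varphi_n$ carries splittings to splittings and centralisers to centralisers.

Suppose that a fixed element $h\in G$ is a.s. loxodromic in $T_n$. Its axes $L_n$ converge to a line $L\subseteq T_\omega$, which we call a **limit line**. In particular, every axis in $T_\omega$ is a limit line. Since $\operatorname{per}(L_n)=O(\lambda_n)$, Lemma 2(b) shows that $L$ determines $L_n$ a.s. We call $L$ **short** if $\operatorname{per}(L_n)/\lambda_n\to0$.

**Lemma 8.** *Let $L$ be a limit line.*

*(a) A.s. $G_L=G_{L_n}=Z(x_n)$, where $x_n$ is $n$-irreducible, has axis $L_n$, and satisfies $\ell_n(x_n)\le q\operatorname{per}(L_n)$. In particular, $G_L$ acts on $L$ by translations, through a homomorphism $\rho_L\colon G_L\to\mathbb R$.*

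*(b) If the image of $\rho_L$ is not discrete, then $L$ is short.*

*(c) Short lines that share an arc are equal. If $L$ is short, every arc of $L$ has stabiliser $\ker\rho_L$.*

*(d) If the $\varphi_n$ are coarse-median preserving and $L$ is short, then $\rho_L=0$.*

*Proof.* (a) Lemma 2(a) gives $x_n$ with $G_{L_n}=Z(x_n)$. This group contains $Z(h)$, so the $x_n$ all lie in the centre of $Z(h)$. By (R2) they have finitely many different centralisers. Hence $G_{L_n}$ is a.s. constant. It equals $G_L$ because $L$ determines $L_n$ a.s.

(b) Whenever $\rho_L(g)\ne0$, we have $\lim\operatorname{per}(L_n)/\lambda_n\le|\rho_L(g)|$.

(c) The first claim follows from Lemma 2(b). For the second, apply the first to $L$ and $gL$, where $g$ fixes an arc of $L$.

(d) By Lemma 1(a), irreducible and $n$-irreducible now mean the same thing. By (R2) and Lemma 1(b), each element of $G_L$ has a power that is a product of irreducible elements of $G_L$. So it suffices to show that $\rho_L(u)=0$ for irreducible $u\in G_L$.

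This is clear if $u$ is a.s. elliptic. Otherwise $\varphi_n(u)$ and $\varphi_n(x_n)$ are commuting irreducible elements with $v$ in their supports, so $\langle u,x_n\rangle$ is cyclic. Thus $x_n$ lies in the maximal cyclic subgroup $\langle u_0\rangle$ of $G$ containing $u$. Then $\ell_n(u_0)\le\ell_n(x_n)=o(\lambda_n)$, so $\rho_L(u)=0$. ∎

Call a non-degenerate subtree of $T_\omega$ **regular** if it lies in no short line.

**Lemma 9.**

*(a) If $I$ is a regular arc, then $C=G(I)$ is a centraliser, $Z(C)$ is non-abelian, and $C$ a.s. fixes arcs $I_n\subseteq T_n$ converging to $I$.*

*(b) A regular subtree $U$ is a union of regular arcs. Hence $G(U)$ is a centraliser and $Z(G(U))$ is non-abelian.*

*Proof.* (a) Each $h\in C$ is a.s. elliptic, since otherwise $\operatorname{Min}(h,T_\omega)$ would be a short line containing $I$. So every finite set $F\subseteq C$ a.s. fixes arcs $I_n$ converging to $I$. Choose $F$ with $Z(F)=Z(C)$.

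Apply Lemma 3 to the first and the last $\kappa$ edges of $I_n$. We obtain loxodromic elements $g_n,g_n'\in Z(C)$ with translation lengths at most $\kappa$. Their axes pass within $\kappa$ of the two respective ends of $I_n$.

We claim that a.s. $Z(C)$ preserves no line of $T_n$. Such a line would be the axis of both $g_n$ and $g_n'$. Since $Z(C)$ is finitely generated, it would a.s. be the axis of a fixed generator of $Z(C)$. These lines would converge to a short line containing $I$, which proves the claim.

It follows that $Z(C)$ is non-abelian, and that a.s. $Z(Z(C))$ contains no loxodromic element. The group $Z(Z(C))$ preserves the axes of $g_n$ and $g_n'$, so it fixes them pointwise. It therefore fixes $I$, and $Z(Z(C))=C$. In particular $C$ is finitely generated, and we may take $F$ to generate it.

(b) Let $p\in U$, and suppose that every arc of $U$ through $p$ lies in a short line. Two arcs $[p,a]$ and $[p,b]$ either overlap or have union $[a,b]$. By Lemma 8(c), all these short lines coincide. So $U$ lies in a short line, a contradiction. ∎

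## 5. Proof of the Main Theorem

Call a limit line $L$ **isolated** if $\rho_L\neq0$ and $G$ has a graph-of-groups decomposition in which $G_L$ is a vertex group whose incident edge groups lie in $\ker\rho_L$. The graph may be a single vertex.

**Until the final paragraph, assume that $G$ has no basic automorphism.** We show that an isolated line gives a twist of type 3, and then that an isolated line exists.

**Lemma 10.** *If $L$ is isolated, then $L$ is short and $\mathrm{Out}(G)$ has an infinite-order element of type 3.*

*Proof.* The image of $\rho_L$ is a nontrivial, finitely generated, free abelian group. Compose $\rho_L$ with an epimorphism from this image to $\mathbb Z$, and let $K$ be the kernel of the composition. Then $G_L=K\rtimes\langle t\rangle$, and $K$ contains the incident edge groups. Hence $G$ is an HNN extension over $K$ with stable letter $t\in G_L=Z(x_n)$.

If $L$ were not short, Lemma 8(b) would give $K=\ker\rho_L=G(L)$. By Lemma 9(b), this HNN splitting would contradict Proposition 7. So $L$ is short.

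The centre of $G_L$ contains the $x_n$. If it has rank at least $2$, it contains a nontrivial element $z\in K$. If it is cyclic with generator $z$, then $\ell_n(z)\le\ell_n(x_n)=o(\lambda_n)$, so again $z\in K$. The twist $\tau_z$ has type 3, and it has infinite order by Lemma 4(a). ∎

**Proposition 11.** *If $G$ splits over a centraliser $C$ that fixes a regular arc $I\subseteq T$, then there is an isolated line.*

*Proof.* By Lemma 9(a), $Z(C)$ is non-abelian and $C$ a.s. fixes arcs $I_n$ converging to $I$. So Proposition 7 applies, and $G=A*_CB$.

Choose a central element $a$ of $A$ outside $C$, taking it to be a.s. loxodromic in $T_n$ if possible. The centre of $A$ is finitely generated and $C$ is a.s. elliptic. So if $a$ is a.s. elliptic, then a.s. the whole centre of $A$ is elliptic. Choose $b\in B$ in the same way.

A central element of $A$ outside $C$ fixes only one vertex of $S$, so its centraliser is $A$. In particular, $Z(a)=A$.

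*Step 1: the subtrees $M_n=\operatorname{Min}(a,T_n)$ and $M_n'=\operatorname{Min}(b,T_n)$ are at distance less than $3\kappa$.*

Suppose instead that the bridge $p_0,\dots,p_k$ from $M_n$ to $M_n'$ has length $k\ge3\kappa$. The groups $A$ and $B$ preserve $M_n$ and $M_n'$ respectively, so $C$ fixes the bridge.

Suppose that some $g\in A\setminus C$ fixes $p_\kappa$. Then $\langle C,g\rangle$ fixes $[p_0,p_\kappa]$. Lemma 3 gives a loxodromic element that commutes with $\langle C,g\rangle$ and whose axis contains an edge of the bridge. This element lies in $A$, because $\langle C,g\rangle$ fixes only one vertex of $S$. So its axis lies in $M_n$, a contradiction.

Thus every element of $A\setminus C$ moves $p_\kappa$. Likewise, every element of $B\setminus C$ moves $p_{k-\kappa}$.

Let $V$ be the set of points whose geodesic to $M_n$ contains $p_\kappa$. Let $V'$ be the set of points whose geodesic to $M_n'$ contains $p_{k-\kappa}$. Then $V\cup V'=T_n$. Elements of $A\setminus C$ send $V$ into $V'\setminus V$, and elements of $B\setminus C$ send $V'$ into $V\setminus V'$.

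Every element of $G\setminus C$ is an alternating product of such elements, so it moves $V\cap V'$ off itself. This contradicts Lemma 3 for the arc $[p_\kappa,p_{2\kappa}]\subseteq V\cap V'$.

*Step 2: finding the line.*

By Step 1, there is a point $p\in\operatorname{Min}(a,T_\omega)\cap\operatorname{Min}(b,T_\omega)$. The minimal subtree $T$ lies in the convex hull of $Gp$, and $A\cup B$ generates $G$. So $I$ is covered by finitely many segments $g[p,hp]$ with $g\in G$ and $h\in A\cup B$. One of them contains a subarc $I'$ of $I$, and by symmetry we may assume that $h\in A$. Then $hp\ne p$ and $I'\subseteq\operatorname{Min}(gag^{-1},T_\omega)$.

Suppose that $a$ is a.s. elliptic. Then $H=\langle C,gag^{-1}\rangle$ a.s. fixes an arc of $\kappa$ edges in $T_n$. Lemmas 3 and 1(b) give an $n$-irreducible loxodromic element $z\perp_nH$. It lies in $Z(gag^{-1})=gAg^{-1}$, where it is central by Proposition 7(a). This contradicts the choice of $a$.

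So $a$ is a.s. loxodromic, and $L=\operatorname{Min}(a,T_\omega)$ is a limit line with $A\le G_L=Z(x_n)$. The element $x_n$ lies in $Z(a)=A$ and is central there. It is not in $C$, since it is loxodromic in $T_n$. Hence $G_L=Z(x_n)=A$.

Finally, $\rho_L(h)\ne0$ because $h$ moves $p\in L$, and $C\le\ker\rho_L$ because $C$ is elliptic in $T_\omega$. The splitting $A*_CB$ shows that $L$ is isolated. ∎

We now state the result from Rips theory that we need. An arc is *unstable* if some subarc has a larger stabiliser. An *infinite tripod* is a union of three rays that meet pairwise only at their common origin.

A *transverse covering* is an invariant family of closed non-degenerate subtrees, called *pieces*, such that distinct pieces share at most one point and every arc is covered by finitely many pieces. Its *skeleton* is the simplicial tree whose vertices are the pieces and the points lying in more than one piece, with edges given by incidence. The skeleton is minimal when the $\mathbb R$-tree is minimal. Transverse coverings are equivalent to graphs of actions; see [8, Lemmas 4.7 and 4.9].

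**Theorem** (Guirardel [9, Main Theorem]). *Let a finitely generated group $G$ act minimally on an $\mathbb R$-tree $T$, with no global fixed point. Assume that:*

* *along any decreasing sequence of arcs with lengths tending to $0$, the stabilisers are eventually constant;*
* *the stabiliser of each unstable arc is finitely generated, and is not properly contained in a conjugate of itself.*

*Then either $G$ splits over the pointwise stabiliser of an unstable arc or an infinite tripod, or $T$ has a transverse covering in which each piece $U$ is of one of the following kinds:*

* simplicial: *$G_U$ acts simplicially on the simplicial tree $U$;*
* axial: *$U$ is a line on which $G_U$ has dense orbits;*
* Seifert: *the action of $G_U/G(U)$ on $U$ is dual to an arational measured foliation on a compact $2$-orbifold.*

**Proposition 12.** *There is an isolated line.*

*Proof.* Arcs in short lines are stable by Lemma 8(c), and all other arc stabilisers are centralisers by Lemma 9. By (R3) and Lemma 1(c), Guirardel's theorem applies to $T$.

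Unstable arcs and infinite tripods are regular. In the first alternative of the theorem, we therefore conclude by Lemma 9(b) and Proposition 11.

Consider the second alternative. Note first that **$G$ does not split over $G_L$ for any limit line $L$**. Indeed, applying $\varphi_n$ to such a splitting would give a basic automorphism, by Lemma 8(a) and $(\ast)$.

*Seifert pieces.* A Seifert piece that is a line has dense orbits, and we count it as axial. Any other Seifert piece $U$ is regular, so $G(U)$ is a centraliser. Thus $G_U/G(U)$ is torsion-free, and the orbifold is a hyperbolic surface $\Sigma$. In the action of $\pi_1\Sigma$ on $U$, arc stabilisers are trivial and point stabilisers are trivial or peripheral.

The interior of $\Sigma$ contains a two-sided simple closed geodesic $\gamma$. Indeed, the only compact hyperbolic surfaces without one are the pair of pants and the two-holed projective plane. These have only finitely many simple closed geodesics, and carry no arational foliation.

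By arationality, $\gamma$ has an axis $L\subseteq U$. By transversality, $G_L\le G_U$. The group $G_L/G(U)$ acts faithfully on $L$ by translations, so it is abelian and hence equals $\langle\gamma\rangle$. Cutting along $\gamma$ therefore splits $G_U$ over $G_L$.

All stabilisers in $G_U$ of points of $U$ are elliptic in this splitting. Using it to refine the skeleton, and collapsing the old edges, we obtain a splitting of $G$ over $G_L$. This is impossible, so there are no such pieces.

*Simplicial and axial pieces.* Replace each simplicial piece by its half-edges. If $E$ is one of these, then $G_E=G(E)$ is the stabiliser of an edge of the new skeleton. So $G$ splits over $G(E)$.

If $E$ is regular, Proposition 11 finishes the proof. Otherwise $E$ lies in a short line $L$ and $G(E)=\ker\rho_L$. Then $\rho_L\neq0$, since $G$ does not split over $G_L$. By Lemma 8(b), each axial piece is also a short line with $\rho_L\ne0$.

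We may therefore assume that every piece lies in a short line with $\rho_L\neq0$. Such lines are axes, so they lie in $T$. By Lemma 8(c), they form a transverse covering of $T$. In its skeleton, each $G_L$ is a vertex stabiliser. The incident edge groups fix points of $L$, so they lie in $\ker\rho_L$. Hence these lines are isolated. ∎

**Conclusion.** The "if" directions of (A) and (B) are trivial. If $G$ has a basic automorphism, then it has type 1 or 2, has infinite order, and is coarse-median preserving by Proposition 5. Both statements then hold. Suppose that $G$ has none. If $\mathrm{Out}(G)$ is infinite, Proposition 12 and Lemma 10 give an infinite-order element of type 3, which proves (B). If $\mathrm{Out}_{\rm cmp}(G)$ were infinite, we could choose the $\varphi_n$ to be coarse-median preserving. The same two results would give a short line with $\rho_L\ne0$, contradicting Lemma 8(d). This proves (A). ∎
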